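\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\LL}{\mathbb L}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\sD}{\mathsf D}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fh}{\mathfrak h}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Trb}{\underline{\mathrm{Tr}}}
\newcommand{\ad}{\mathrm{ad}_{\partial_x}}
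\newcommand{\Supp}{\mathrm{Supp}\,}
\newcommand{\Lp}{L^2_{\rm per}}
\newcommand{\Hp}{H^2_{\rm per}}

\title{The density of states of twisted bilayer graphene\\ by Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a two-scale Kohn--Sham Hamiltonian $H_{d,\theta}$ for twisted bilayer graphene, and moir\'e-scale Hamiltonians $H^{\rm eff}_{d,K,\theta}$ of Bistritzer--MacDonald type. Canc\`es and Meng proved, with a twisted Weyl calculus for operator-valued symbols, that their densities of states have complete asymptotic expansions at small twist angle $\theta$. We give a short proof of these results, with the same hypotheses and the same explicit coefficients. The trace over one atomic cell is shown to be a smooth function of the angle and of the local configuration, so that the expansions are Taylor series. No pseudodifferential estimate is needed.
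\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Graphene is a sheet of carbon atoms arranged in a honeycomb. When two sheets are superposed with a small relative rotation $\theta$, the local stacking varies on a length scale of order $\theta^{-1}$. The resulting material, twisted bilayer graphene (TBG), has been studied intensely since superconductivity was observed in it~\cite{Cao}.

Two kinds of one-electron models are used for TBG. Moir\'e-scale models, such as that of Bistritzer and MacDonald~\cite{BM}, are periodic; see \cite{Zw} for a survey of results on its chiral limit. Atomic-scale models, such as the approximate Kohn--Sham Hamiltonian $H_{d,\theta}$ of~\cite{CGG}, are quasi-periodic. A basic question is how their density of states (DoS) behaves as $\theta\to0$.

Canc\`es and Meng~\cite{CM} answered this question. They expanded the DoS of $H_{d,\theta}$ to all orders in $\epsilon=\sin(\theta/2)$ and in $\eta=\tan(\theta/2)$, computed the first coefficients, and also treated moir\'e-scale models. Their proof belongs to the semiclassical theory of slowly perturbed crystals~\cite{GMS,Di,PST}. It constructs a twisted Weyl calculus, inverts elliptic symbols in it, and establishes a trace formula for equivariant operator-valued symbols. To our knowledge it is the only proof available; the later work~\cite{CMMPQ} relies on it.

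In this article we keep the observation window fixed and differentiate with respect to the angle. The argument has three steps.
\begin{enumerate}
\item Each derivative of the potential with respect to the angle costs one power of the position $x$, and the resolvent preserves polynomial decay in $x$. Hence the trace of $f(H_{d,\theta})$ over one atomic cell is a smooth function of the angle and of the configuration seen from that cell.
\item The DoS is the average of this function over a torus of configurations, up to Fourier coefficients of frequency at least $c/|\theta|$. Taylor's formula then gives the expansions.
\item An identity between formal power series shows that the Taylor coefficients are those of~\cite{CM}.
\end{enumerate}
We use no composition theorem for symbols, no Calder\'on--Vaillancourt or Beals theorem, and no semiclassical trace formula. The only outside result needed beyond elementary operator theory is the Helffer--Sj\"ostrand formula.

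Several ingredients have precedents. The DoS of an incommensurate bilayer was written as an average over configurations in~\cite{MLO} for tight-binding models and in~\cite{WCZZM} for continuum models. Smoothness of the local DoS in the mismatch parameter is noted in~\cite{LWHCL} for polynomial test functions and a tight-binding chain. In~\cite{CMMPQ}, the semiclassical coefficients are compared numerically with difference quotients of the DoS. Differentiating a trace per unit volume is also a familiar method for magnetic fields, going back to Bellissard; see~\cite{SBT}. Subtracting the resolvent of an operator with no spectrum in $\Supp f$ is a device of~\cite{Di,DS}, used in a different form in~\cite{CM}. The operator $\cL$ of Section~\ref{sec:coef} is a Bopp shift~\cite{Bopp}, that is, formal left Moyal multiplication. The dilation leading to the variable $\eta$ and the reflection that removes the odd terms come from~\cite{CM}. What is new here is the reduction of the full theorem to the smoothness statement of Proposition~\ref{prop:smooth} and the averaging identity of Lemma~\ref{lem:formal}.

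Section~\ref{sec:models} describes the models and Section~\ref{sec:main} states the results. Steps 1 and 2 are carried out in Section~\ref{sec:local}, and Step 3 in Section~\ref{sec:coef}. The proofs of Theorems~\ref{th:TBG} and~\ref{th:BM} are completed in Sections~\ref{sec:proofTBG} and~\ref{sec:proofBM}.

\section{Mathematical models}\label{sec:models}

\subsection{Monolayer graphene}

Points of $\R^3$ are written $(x,z)$ with $x\in\R^2$, and $P:=-i\nabla_x$. Let $\LL$ be the lattice spanned by $a_0(1/2,\pm\sqrt3/2)$, and $\LL^*:=\{G : G\cdot\LL\subset2\pi\mathbb Z\}$. Their open Wigner--Seitz cells $\Omega$ and $\Omega^*$ are regular hexagons, and $|\Omega||\Omega^*|=(2\pi)^2$. We denote by $\chi$ the multiplication by $\mathbf 1_\Omega(x)$, and by $\fS_1$ and $\fS_2$ the trace class and the Hilbert--Schmidt class.

Let $\Lp$ and $\Hp$ be the spaces $L^2$ and $H^2$ over $(\R^2/\LL)\times\R$. The Bloch transform
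\[
u\mapsto u_k(x,z):=\sum_{\ell\in\LL}u(x+\ell,z)e^{-ik\cdot(x+\ell)}
\]
decomposes an $\LL$-periodic operator $F$ on $L^2(\R^3)$ into fibres $F(k)$ on $\Lp$. The fibre of $P$ is $P+k$. On $L^2(\Omega\times\R)$ we have $\chi F\chi=\fint_{\Omega^*}e^{ik\cdot x}F(k)e^{-ik\cdot x}\,dk$. So, if $F(k)$ is continuous in trace norm,
\begin{equation}\label{eq:bloch}
\frac1{|\Omega|}\Tr(\chi F\chi)=\frac1{(2\pi)^2}\int_{\Omega^*}\Tr_{\Lp}F(k)\,dk .
\end{equation}

\subsection{Atomic-scale model for twisted bilayer graphene}

The model involves a monolayer potential $V_{\rm MG}(x,z)$ and an interlayer correction $V_{{\rm int},d}(z)$, where $d>0$ is the distance between the layers. We need only the following part of the hypotheses of~\cite{CM}.

\begin{assumption}\label{ass}
The functions $V_{\rm MG}$ and $V_{{\rm int},d}$ are real, smooth, and bounded together with all their derivatives. They tend to $0$ as $|z|\to\infty$, uniformly in $x$. The function $V_{\rm MG}$ is $\LL$-periodic in $x$ and even in $x_2$.
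\end{assumption}

With $J:=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, put
\[
V_d(x,X,z):=\sum_{\sigma=\pm1}V_{\rm MG}\Big(x-\sigma JX,\,z-\sigma\frac d2\Big)+V_{{\rm int},d}(z).
\]
This function is $\LL$-periodic in $x$ and $J\LL$-periodic in $X$. Throughout, $\epsilon:=\sin(\theta/2)$ and $\eta:=\tan(\theta/2)$. The atomic-scale Hamiltonian on $L^2(\R^3)$ and its symbol on $\Lp$ are
\begin{align*}
H_{d,\theta}&:=\tfrac12P^2-\tfrac12\partial_z^2+V_d\big(\sqrt{1-\epsilon^2}\,x,\epsilon x,z\big),\\
h_{d,0}(k,X)&:=\tfrac12(P+k)^2-\tfrac12\partial_z^2+V_d(x,X,z).
\end{align*}

\subsection{Moir\'e-scale models for twisted bilayer graphene}

Let $v_{\rm F}>0$ and $K\in\R^2$, and let $\cV_{d,K}$ be a smooth $J\LL$-periodic function with values in the Hermitian $4\times4$ matrices. On $L^2(\R^2;\C^4)$, set
\[
H^{\rm eff}_{d,K,\theta}:=T_\epsilon(P-K)+\cV_{d,K}(\epsilon x),\qquad T_\epsilon:=\sqrt{1-\epsilon^2}\,T_0+\epsilon\,T_{0,1},
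\]
where, in terms of the Pauli matrices,
\[
T_0(\kappa):=v_{\rm F}\begin{pmatrix}1&0\\0&1\end{pmatrix}\otimes(\kappa_1\sigma_1+\kappa_2\sigma_2),\qquad
T_{0,1}(\kappa):=v_{\rm F}\begin{pmatrix}1&0\\0&-1\end{pmatrix}\otimes(\kappa_2\sigma_1-\kappa_1\sigma_2).
\]
The two blocks of $T_\epsilon$ are the Dirac symbols rotated by $\mp\theta/2$, and $T_\epsilon(\kappa)^2=v_{\rm F}^2|\kappa|^2$. We write $\fh(\kappa,X):=T_0(\kappa)+\cV_{d,K}(X)$.

\section{Main results}\label{sec:main}

Let $\Lambda_L:=LJ\Omega$ for $L>0$, and let $\chi_N(x)$ be cutoff functions with $\mathbf 1_{\Lambda_N}\le\chi_N\le\mathbf 1_{\Lambda_{N+1}}$. The DoS of a Hamiltonian $H$, tested against $f\ge0$, is
\[
\Trb[f(H)]:=\lim_{N\to\infty}\frac1{|\Lambda_N|}\Tr\big(\chi_Nf(H)\chi_N\big).
\]
The existence of this limit will be part of the proof.

The coefficients are expressed through the Helffer--Sj\"ostrand formula \cite[Chapter~8]{DS}. Every $f\in C_c^\infty(\R)$ has an almost analytic extension, namely some $\tilde f\in C_c^\infty(\C)$ with $\tilde f|_\R=f$ and $\bar\partial\tilde f=O(|\Im\zeta|^\infty)$. It can be taken with support in any complex neighbourhood of $\Supp f$. Call an operator-valued function $w(\zeta)$ \emph{moderate} if it is bounded by a power of $|\Im\zeta|^{-1}$ on each bounded subset of $\C\setminus\R$, up to a constant. For such $w$, put
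\[
\cI_f[w]:=-\frac1\pi\int_\C\bar\partial\tilde f(\zeta)\,w(\zeta)\,dL(\zeta),
\]
where $dL$ is Lebesgue measure. The formula states that $f(H)=\cI_f[(\zeta-H)^{-1}]$ for every self-adjoint $H$.

Two extensions of $f$ differ by $O(|\Im\zeta|^\infty)$. Hence, if $w$ is moderate and holomorphic off $\R$, Stokes' formula shows that $\cI_f[w]$ does not depend on $\tilde f$ and is linear in $f$. It also shows that $\cI_f[w]=0$ if $w$ extends holomorphically to a neighbourhood of $\Supp f$.

Write $\ad:=[\nabla_x,\cdot\,]$. As in~\cite{CM}, the class $S^1_{\rm twi}(\fS_1(\Lp))$ consists of the smooth maps $a:\R^2\times\R^2\to\fS_1(\Lp)$ such that
\begin{equation}\label{eq:equiv}
a(k-G,X+\ell)=e^{iG\cdot x}a(k,X)e^{-iG\cdot x}\qquad(G\in\LL^*,\ \ell\in J\LL),
\end{equation}
and such that every $\partial_k^\alpha\partial_X^\beta\ad^\gamma a$ is bounded in trace norm. Requiring the bounds only for $\gamma=0$ defines the larger class $S^1_{\tau,\rm per}(\fS_1(\Lp))$. We use the brackets
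\begin{align*}
\{a,b\}&:=\nabla_Xa\cdot\nabla_kb-\nabla_ka\cdot\nabla_Xb,\\
\{a,b\}_2&:=\sum_{j,l}\big(\partial_{k_j}\partial_{k_l}a\,\partial_{X_j}\partial_{X_l}b+\partial_{X_j}\partial_{X_l}a\,\partial_{k_j}\partial_{k_l}b-2\,\partial_{k_j}\partial_{X_l}a\,\partial_{X_j}\partial_{k_l}b\big).
\end{align*}
Given a symbol $h$, we set $A:=\zeta-h$, $R:=A^{-1}$, and
\[
b_1[h]:=-\frac i2\{R,A\}R,\qquad
b_2[h]:=-\frac14R\{A,R\}^2+\frac14\{R,\{A,R\}\}+\frac18R\{A,R\}_2 .
\]

The two theorems below are the main results of \cite[Section~3]{CM}. All expansions are for $\theta\to0$ with $\theta\ne0$.

\begin{theorem}\label{th:TBG}
Let Assumption~\ref{ass} hold, and let $f\in C_c^\infty(\R;\R_+)$ with $\Supp f\subset(-\infty,0)$. There are symbols $f_{d,j},f'_{d,j}\in S^1_{\rm twi}(\fS_1(\Lp))\subset S^1_{\tau,\rm per}(\fS_1(\Lp))$, linear in $f$, such that for every $n\in\N$,
\begin{align}
\Trb[f(H_{d,\theta})]&=\sum_{j=0}^n\frac{\epsilon^{2j}}{(2\pi)^2}\fint_{J\Omega}\int_{\Omega^*}\Tr_{\Lp}[f_{d,2j}(k,X)]\,dk\,dX+O(\epsilon^{2n+2}),\label{eq:eps}\\
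\Trb[f(H_{d,\theta})]&=\sum_{j=0}^n\frac{\eta^{2j}}{(2\pi)^2}\fint_{J\Omega}\int_{\Omega^*}\Tr_{\Lp}[f'_{d,2j}(k,X)]\,dk\,dX+O(\eta^{2n+2}).\label{eq:eta}
\end{align}
With $h=h_{d,0}$, one has $f_{d,0}=f'_{d,0}=f(h)$ and
\begin{align}
f_{d,2}&=\cI_f\Big[b_2[h]+\frac i4R\big(\nabla_kh\cdot\ad R-\ad h\cdot\nabla_kR\big)\Big],\label{eq:f2}\\
f'_{d,2}&=\cI_f\Big[b_2[h]-\frac12R(P+k)^2R-R\Big].\label{eq:f2'}
\end{align}
\end{theorem}

\begin{theorem}\label{th:BM}
Let $f\in C_c^\infty(\R;\R_+)$. There are smooth $\C^{4\times4}$-valued functions $f_{d,K,j}(\kappa,X)$, linear in $f$, compactly supported in $\kappa$ and $J\LL$-periodic in $X$, such that for every $n\in\N$,
\[
\Trb[f(H^{\rm eff}_{d,K,\theta})]=\sum_{j=0}^n\frac{\epsilon^j}{(2\pi)^2}\fint_{J\Omega}\int_{\R^2}\Tr_{\C^4}[f_{d,K,j}(\kappa,X)]\,d\kappa\,dX+O(\epsilon^{n+1}).
\]
With $h=\fh$ and $\kappa$ in the role of $k$, one has $f_{d,K,0}=f(\fh)$, $f_{d,K,1}=\cI_f\big[b_1[\fh]+RT_{0,1}R\big]$, and
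\begin{align*}
f_{d,K,2}=\cI_f\Big[&b_2[\fh]-\frac12RT_0R+R(T_{0,1}R)^2\\
&+\frac i2\{R,T_{0,1}\}R-\frac i2\{RT_{0,1}R,A\}R-\frac i2\{R,A\}RT_{0,1}R\Big].
\end{align*}
\end{theorem}

In Theorem~\ref{th:BM}, the equivariance~\eqref{eq:equiv} holds automatically for the associated operator-valued symbols $f_{d,K,j}(P+k-K,X)$.

The proof of Theorem~\ref{th:TBG} gives slightly more than is stated. Outside a countable set of angles, $\Trb[f(H_{d,\theta})]$ is exactly equal to an even $C^\infty$ function of $\epsilon\in(-1,1)$, and \eqref{eq:eps} is the Taylor expansion of that function.

\section{Analysis of the local density of states}\label{sec:local}

In Sections~\ref{sec:local}--\ref{sec:proofTBG}, $f$ is as in Theorem~\ref{th:TBG}. Let $\T:=(\R^2/\LL)\times(\R^2/J\LL)$ be the torus of configurations $\omega=(y,X)$. For $p=(t,\omega)\in(-1,1)\times\T$, define
\begin{equation}\label{eq:family}
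H_p:=\frac{\mu(t)}2P^2-\frac12\partial_z^2+V_d\big(y+\lambda(t)x,\,X+tx,\,z\big),\qquad R_p(\zeta):=(\zeta-H_p)^{-1}.
\end{equation}
We treat two cases together:
\[
\text{(a)}\quad\mu=1,\ \ \lambda=\sqrt{1-t^2};\qquad\qquad\text{(b)}\quad\mu=(1+t^2)^{-1},\ \ \lambda=1.
\]
In case (a), $H_{\epsilon,0}=H_{d,\theta}$. In case (b), $H_{\eta,0}$ is $H_{d,\theta}$ written in the variable $x\cos(\theta/2)$.

Fix $E_0<0$ with $\Supp f\subset(-\infty,E_0)$. Since $V_d$ is bounded and tends to $0$ uniformly as $|z|\to\infty$, there is a real $\phi\in C_c^\infty(\R)$ such that $V_d+\phi(z)^2\ge E_0$. Let $H_p^+:=H_p+\phi^2$, with resolvent $R_p^+$. Then
\begin{equation}\label{eq:compare}
H_p^+\ge E_0,\qquad f(H_p^+)=0,\qquad R_p-R_p^+=-R_p\,\phi^2R_p^+ .
\end{equation}

\subsection{Smoothness with respect to the angle}

For $m,s\in\N$, let $\cH^m_s$ be the Hilbert space of functions $u$ such that $x^\alpha u\in H^m(\R^3)$ for $|\alpha|\le s$.

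\begin{lemma}\label{lem:res}
For all $m,s,n\in\N$ there is $s'$ such that, for $\zeta\notin\R$, the map $p\mapsto R_p(\zeta)$ is $C^n$ with values in $\cB(\cH^m_{s'},\cH^{m+2}_s)$. Its derivatives of order at most $n$ are moderate, locally uniformly in $p$. The same holds for $R_p^+$.
\end{lemma}

\begin{proof}
By elliptic regularity, $R_p:H^m\to H^{m+2}$ has norm $O(|\Im\zeta|^{-1})$ for bounded $\zeta$. Conjugation by $e^{-ik\cdot x}$ replaces $P$ by $P+k$. Differentiating
\[
e^{-ik\cdot x}R_pu=(\zeta-e^{-ik\cdot x}H_pe^{ik\cdot x})^{-1}e^{-ik\cdot x}u
\]
at $k=0$, for $u\in\cH^m_1$, therefore gives
\begin{equation}\label{eq:comm}
x_jR_pu=R_p\big(x_ju+i\mu P_jR_pu\big).
\end{equation}
By induction on $s$, the operator $R_p:\cH^m_s\to\cH^{m+2}_s$ has norm $O(|\Im\zeta|^{-s-1})$, locally uniformly in $p$.

A $p$-derivative of order $n$ of the potential in~\eqref{eq:family} is $O((1+|x|)^n)$, and so are all its $(x,z)$-derivatives. Hence $p\mapsto H_p$ is $C^n$ with values in $\cB(\cH^{m+2}_{s+n+1},\cH^m_s)$. The identity
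\[
R_{p'}-R_p=R_{p'}(H_{p'}-H_p)R_p
\]
now shows, for $s'$ large, that $R_p$ is continuous, and then that it is differentiable with $\partial_pR_p=R_p(\partial_pH_p)R_p$. This formula gives the case $n+1$ from the case $n$, with a larger $s'$. Each derivative is a sum of products of resolvents and derivatives of $H_p$, so it is moderate. The proof for $R_p^+$ is identical.
\end{proof}

\begin{proposition}\label{prop:smooth}
The map $p\mapsto\chi f(H_p)\chi$ is $C^\infty$ with values in $\fS_1(L^2(\R^3))$.
\end{proposition}

\begin{proof}
By \eqref{eq:compare} and the Helffer--Sj\"ostrand formula,
\begin{equation}\label{eq:factor}
\chi f(H_p)\chi=-\cI_f\Big[\big(\phi R_p(\bar\zeta)\chi\big)^*\big(\phi R_p^+(\zeta)\chi\big)\Big].
\end{equation}
The operator $\chi$ is bounded from $L^2$ to every $\cH^0_s$. Multiplication by $\phi$ is Hilbert--Schmidt from $\cH^2_2$ to $L^2$. Indeed, it is the bounded map $(1-\Delta)(1+|x|^2):\cH^2_2\to L^2$ followed by $\phi(z)(1+|x|^2)^{-1}(1-\Delta)^{-1}$. The latter is in $\fS_2$ because $\phi(z)(1+|x|^2)^{-1}$ and $(1+|\xi|^2)^{-1}$ both belong to $L^2(\R^3)$.

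By Lemma~\ref{lem:res}, the two factors in~\eqref{eq:factor} are thus smooth in $p$ with values in $\fS_2$, with moderate derivatives. Their product has the same properties in $\fS_1$, and we may differentiate under the integral.
\end{proof}

\subsection{Averaging over configurations}

By Proposition~\ref{prop:smooth}, the following functions are smooth:
\[
\rho(t,\omega):=\frac1{|\Omega|}\Tr\big(\chi f(H_{t,\omega})\chi\big),\qquad\Phi(t):=\fint_\T\rho(t,\omega)\,d\omega .
\]

\begin{proposition}\label{prop:average}
The function $\Phi$ is even. The limit $\Trb[f(H_{t,0})]$ exists for every $t$. It equals $\Phi(t)$ for all but countably many $t$, and it equals $\Phi(t)+O(|t|^\infty)$ as $t\to0$, $t\neq0$.
\end{proposition}

\begin{proof}
The reflection $S=\mathrm{diag}(1,-1)$ preserves $\LL$ and $\Omega$, and $SJ=-JS$. So $V_d(Sx,-SX,z)=V_d(x,X,z)$, and the change of variable $x\mapsto Sx$ gives $\rho(t,y,X)=\rho(-t,Sy,-SX)$. Hence $\Phi$ is even.

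Define a Borel measure on $\R^2$ by $\nu(E):=\|\mathbf 1_E(x)f(H_{t,0})^{1/2}\|_{\fS_2}^2$. Then $\Tr(\chi_Nf(H_{t,0})\chi_N)$ lies between $\nu(\Lambda_N)$ and $\nu(\Lambda_{N+1})$. Translation by $a\in\R^2$ turns $H_{t,0}$ into $H_{t,(\lambda a,ta)}$, so that $\nu(a+\Omega)=|\Omega|\,\rho(t,\lambda a,ta)$. Since $\Omega\subset\Lambda_2$, Fubini's theorem gives
\[
\nu(\Lambda_{L-2})\le\int_{\Lambda_L}\rho(t,\lambda a,ta)\,da\le\nu(\Lambda_{L+2}).
\]
Expand $\rho(t,\cdot)$ in its absolutely convergent Fourier series, indexed by $(G,G')\in\LL^*\times J\LL^*$, and let the real number $L$ tend to infinity. We obtain
\begin{equation}\label{eq:mean}
\Trb[f(H_{t,0})]=\lim_{L\to\infty}\frac{\nu(\Lambda_L)}{|\Lambda_L|}=\sum_{\lambda G+tG'=0}\widehat\rho(t;G,G').
\end{equation}
The term $(0,0)$ is $\Phi(t)$. Other terms occur only for countably many $t$. If $0<|t|\le1/2$, any other term has $G\ne0$, hence $|G'|\ge c/|t|$ with $c>0$ fixed. The Fourier coefficients decay faster than any power, uniformly for $|t|\le1/2$, so these terms add up to $O(|t|^\infty)$.
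\end{proof}

The limit in~\eqref{eq:mean} is over real $L$, so a dilation multiplies it by the Jacobian, here $\cos^2(\theta/2)=(1+\eta^2)^{-1}$. With the case indicated by a superscript, we have proved that
\begin{equation}\label{eq:two}
\Trb[f(H_{d,\theta})]=\Phi^{\rm(a)}(\epsilon)+O(|\epsilon|^\infty)=\frac{\Phi^{\rm(b)}(\eta)}{1+\eta^2}+O(|\eta|^\infty).
\end{equation}
By Taylor's formula, the DoS has complete expansions in even powers of $\epsilon$ and of $\eta$. It remains to identify their coefficients.

\section{Taylor coefficients of the resolvent}\label{sec:coef}

At $t=0$ we write
\[
W:=V_d(x+y,X,z),\qquad h:=H_{0,\omega}=\tfrac12P^2-\tfrac12\partial_z^2+W,\qquad R:=(\zeta-h)^{-1}.
\]
A \emph{letter} is an operator $P^\alpha$ with $|\alpha|\le2$, or a function $\partial_\omega^\beta W$. A \emph{word} is a product $RB_1RB_2\cdots B_lR$, where $l\ge0$ and the $B_j$ are letters. Words are bounded, moderate and $\LL$-periodic.

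Put $\partial_{k_j}b:=-i[x_j,b]$. By \eqref{eq:comm} and Lemma~\ref{lem:res},
\[
\partial_{k_j}R=RP_jR,\qquad\partial_{k_j}P_l=\delta_{jl},\qquad\partial_{k_j}W=0,\qquad\partial_\omega R=R(\partial_\omega W)R .
\]
Hence derivatives of words are linear combinations of words, and on words $\partial_{k_j}$ is the $k_j$-derivative of the Bloch fibres.

The fibre of $h$ is $e^{y\cdot\nabla_x}h_{d,0}(k,X)e^{-y\cdot\nabla_x}$. The fibre of each word depends on $y$ through the same conjugation. In particular, $\nabla_y$ acts on these fibres as $\ad$.

\subsection{An averaging identity}

Fix $\zeta\notin\R$. Let $\cA$ be the algebra of $\omega$-dependent operators generated by $1$, $R$, $x_j$, $\partial_z$ and the letters. By Lemma~\ref{lem:res}, its elements act on $\cD:=\bigcap_{m,s}\cH^m_s$ and depend smoothly on $\omega$. We compute in the ring $\cA[[t]]$ of formal power series. Introduce the commuting derivations
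\[
\sD_j:=t\,\partial_{X_j}+(\lambda(t)-1)\,\partial_{y_j}\qquad(j=1,2).
\]
They are divisible by $t$, so every sum below is finite at each order in $t$. The Taylor series of $H_{t,\omega}$ at $t=0$ is
\[
\mathbf H=\frac\mu2P^2-\frac12\partial_z^2+\sum_{\alpha\in\N^2}\frac{(\sD^\alpha W)\,x^\alpha}{\alpha!}.
\]
The Taylor series $\mathbf R=\sum_jt^jR^{(j)}$ of $R_{t,\omega}$ solves $(\zeta-\mathbf H)\mathbf R=1$, by Leibniz' rule. It is the only solution, because $\zeta-h$ is invertible in $\cA$.

The coefficients $R^{(j)}$ contain powers of $x$. To remove them, define a linear map on $\cA[[t]]$ by
\begin{equation}\label{eq:L}
\cL b:=\frac\mu2\Big(P-\frac i2\sD\Big)^2b-\frac12\partial_z^2\,b+\sum_{\alpha\in\N^2}\frac{\sD^\alpha W}{\alpha!}\Big(\frac i2\partial_k\Big)^\alpha b ,
\end{equation}
where $P$, $\partial_z^2$ and $\sD^\alpha W$ act by left multiplication. Write $\cL=h+\sum_{l\ge1}t^l\cL_l$. The equation $(\zeta-\cL)r=1$ has the unique solution $r=\sum_jt^jr_j$ given by
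\begin{equation}\label{eq:rec}
r_0=R,\qquad r_j=R\sum_{l=1}^j\cL_l\,r_{j-l}.
\end{equation}
Each $\cL_lb$ is a linear combination of terms $B\,\partial_k^\alpha\partial_\omega^\beta b$ with $B$ a letter. So each $r_j$ is a linear combination of words, with constant coefficients.

\begin{lemma}\label{lem:formal}
For every $j$, we have $\fint_\T R^{(j)}\,d\omega=\fint_\T r_j\,d\omega$ as operators on $\cD$.
\end{lemma}

\begin{proof}
Let $M_jb:=\frac12(x_jb+bx_j)$. The maps $M_j$ and $\partial_{k_j}$ commute with one another, with $\sD$, and with left multiplication by functions. Moreover,
\begin{equation}\label{eq:rules}
x_jb=\Big(M_j+\frac i2\partial_{k_j}\Big)b,\qquad P_j(M_lb)=M_l(P_jb)-\frac i2\delta_{jl}\,b .
\end{equation}
Put $\cQ:=e^{M\cdot\sD}=\sum_\beta M^\beta\sD^\beta/\beta!$. We claim that
\begin{equation}\label{eq:intertwine}
\cQ(\cL b)=\mathbf H\,\cQ b .
\end{equation}
The second rule in~\eqref{eq:rules} gives $\cQ\big((P_j-\frac i2\sD_j)b\big)=P_j\cQ b$, and $\cQ$ commutes with left multiplication by $\partial_z^2$. This settles the kinetic terms. For a function $U$, Leibniz' rule gives $\cQ(Ub)=\sum_\beta(\sD^\beta U)M^\beta\cQ b/\beta!$. So $\cQ$ sends the last term of~\eqref{eq:L} to
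\[
\sum_{\alpha,\beta}\frac{\sD^{\alpha+\beta}W}{\alpha!\,\beta!}M^\beta\Big(\frac i2\partial_k\Big)^\alpha\cQ b
=\sum_\gamma\frac{\sD^\gamma W}{\gamma!}\Big(M+\frac i2\partial_k\Big)^\gamma\cQ b
=\sum_\gamma\frac{(\sD^\gamma W)\,x^\gamma}{\gamma!}\,\cQ b .
\]
This proves~\eqref{eq:intertwine}.

It follows that $(\zeta-\mathbf H)\cQ r=\cQ1=1$, whence $\mathbf R=\cQ r$. Each term of $\cQ r-r$ is an $\omega$-derivative, and so has mean zero on $\T$.
\end{proof}

\subsection{Trace-class property of the symbols}

\begin{lemma}\label{lem:words}
Let $w$ be a word, and let $a(k,y,X)$ be the Bloch fibre of $\cI_f[w]$. Then $a$ is smooth with values in $\fS_1(\Lp)$, and $a|_{y=0}\in S^1_{\rm twi}(\fS_1(\Lp))$.
\end{lemma}

\begin{proof}
We work on the fibres. Let $w^+$ be obtained from $w=RB_1\cdots B_lR$ by replacing each $R$ with $R^+:=(\zeta-h-\phi^2)^{-1}$. It is holomorphic off $[E_0,\infty)$, so $\cI_f[w]=\cI_f[w-w^+]$. Replacing the resolvents one at a time, we get
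\[
w-w^+=-\sum_{j=0}^l(RB_1)\cdots(RB_j)\,(R\phi)(\phi R^+)\,(B_{j+1}R^+)\cdots(B_lR^+).
\]
The fibre of $h$ is smooth in $(k,\omega)$ with values in $\cB(\Hp,\Lp)$. Hence $R$ and $R^+$ are smooth with values in $\cB(\Lp,\Hp)$, with derivatives that are moderate locally uniformly in $(k,\omega)$. The factors $B_jR^+$ and $RB_j=(B_jR(\bar\zeta))^*$ therefore have these properties in $\cB(\Lp)$.

The factors $\phi R^+$ and $R\phi=(\phi R(\bar\zeta))^*$ have them in $\fS_2$. Indeed, $\phi:\Hp\to\Lp$ is Hilbert--Schmidt, because
\[
\|\phi(1-\Delta)^{-1}\|_{\fS_2(\Lp)}^2=\frac{\|\phi\|_{L^2}^2}{2\pi}\sum_{G\in\LL^*}\int_\R\frac{d\xi}{(1+|G|^2+\xi^2)^2}<\infty .
\]
Thus $a$ is smooth in trace norm. It satisfies~\eqref{eq:equiv}, since the fibres of $R$ and of the letters do. The trace norm of $\partial_k^\alpha\partial_X^\beta\ad^\gamma a=\partial_k^\alpha\partial_X^\beta\partial_y^\gamma a$ is then continuous and periodic in $(k,X)$, hence bounded.
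\end{proof}

\section{Proof of Theorem~\ref{th:TBG}}\label{sec:proofTBG}

\subsection{Proof of \eqref{eq:eps} and \eqref{eq:eta}}

Let $F_j$ be the $j$-th Taylor coefficient at $t=0$ of $\fint_\T\chi f(H_{t,\omega})\chi\,d\omega$. By Proposition~\ref{prop:smooth}, the $j$-th Taylor coefficient of $\Phi$ is $\Phi_j=|\Omega|^{-1}\Tr F_j$. Lemma~\ref{lem:res} allows us to differentiate $\chi f(H_p)\chi=\cI_f[\chi R_p\chi]$ in operator norm, so
\[
F_j=\cI_f\Big[\fint_\T\chi R^{(j)}\chi\,d\omega\Big]=\fint_\T\chi\,\cI_f[r_j]\,\chi\,d\omega .
\]
The second equality is Lemma~\ref{lem:formal}, applied on $C_c^\infty(\Omega\times\R)\subset\cD$ and extended by density.

Let $g_j(k,X)$ be the fibre of $\cI_f[r_j]$ at $y=0$. It is linear in $f$, and it belongs to $S^1_{\rm twi}(\fS_1(\Lp))$ by Lemma~\ref{lem:words}. The fibres at other values of $y$ are unitarily equivalent to it. Hence \eqref{eq:bloch} yields
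\[
\Phi_j=\frac1{(2\pi)^2}\fint_{J\Omega}\int_{\Omega^*}\Tr_{\Lp}[g_j(k,X)]\,dk\,dX .
\]
Define
\[
f_{d,j}:=g_j^{\rm(a)},\qquad f'_{d,j}:=\sum_{0\le l\le j/2}(-1)^lg^{\rm(b)}_{j-2l}.
\]
Then \eqref{eq:eps} and \eqref{eq:eta} follow from~\eqref{eq:two}, by Taylor's formula for the smooth even functions $\Phi^{\rm(a)}(t)$ and $(1+t^2)^{-1}\Phi^{\rm(b)}(t)$.

\subsection{Proof of \eqref{eq:f2} and \eqref{eq:f2'}}

Since $r_0=R$, we have $f_{d,0}=f'_{d,0}=f(h_{d,0})$. In case (a), $\sD=t\nabla_X-\frac{t^2}2\nabla_y+O(t^4)$. In case (b), $\sD=t\nabla_X$ and $\mu=1-t^2+O(t^4)$. Also $\nabla_kh=P$ and $\partial_k\partial_Xh=0$. Expanding~\eqref{eq:L}, we find
\begin{equation}\label{eq:L12}
\cL_1b=\frac i2\{h,b\},\qquad\cL_2b=-\frac18\{h,b\}_2+\mathcal N(b),
\end{equation}
where
\[
\mathcal N^{\rm(a)}(b)=\frac i4\big(\nabla_kh\cdot\nabla_yb-\nabla_yh\cdot\nabla_kb\big),\qquad\mathcal N^{\rm(b)}(b)=-\frac12P^2b .
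\]
With $A=\zeta-h$, the rule $\partial R=-R(\partial A)R$ gives
\[
R\{A,R\}=\{R,A\}R,\qquad R\{A,Rb\}=R\{A,R\}b-\{R,b\}.
\]
The recursion~\eqref{eq:rec} therefore yields
\begin{equation}\label{eq:r12}
\begin{aligned}
r_1&=-\frac i2R\{A,R\}=b_1[h],\\
r_2&=-\frac14R\{A,R\{A,R\}\}+\frac18R\{A,R\}_2+R\,\mathcal N(R)=b_2[h]+R\,\mathcal N(R).
\end{aligned}
\end{equation}
On the fibres, $P$ becomes $P+k$ and $\nabla_y$ becomes $\ad$. Case (a) gives~\eqref{eq:f2}. Case (b), together with $f'_{d,2}=g_2^{\rm(b)}-g_0^{\rm(b)}$, gives~\eqref{eq:f2'}. \qed

\section{Proof of Theorem~\ref{th:BM}}\label{sec:proofBM}

We follow the same steps with $\omega=X\in\T:=\R^2/J\LL$ and
\[
H_p:=T_t(P)+\cV_{d,K}(X+tx)\quad\text{on }L^2(\R^2;\C^4).
\]
The operator $H_{\epsilon,0}$ is conjugate to $H^{\rm eff}_{d,K,\theta}$ by $e^{iK\cdot x}$, which commutes with the cutoffs.

\medskip\noindent\textbf{Smoothness.}
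The operator $H_p$ is elliptic of order one, and $[x_j,H_p]$ is a constant matrix. So the proof of Lemma~\ref{lem:res} applies with $m+1$ in place of $m+2$. Put $g(E):=(i-E)^3f(E)$. Then
\[
f(H_p)\chi=R_p(i)^3\,\cI_g[R_p\chi]
\]
is smooth in $p$ with values in $\cB(L^2,H^3)$. The map $\chi:H^3(\R^2)\to L^2(\R^2)$ is trace class, since it factors through the embedding $H^3\subset L^2$ on a large torus and $\sum_{n\in\mathbb Z^2}(1+|n|)^{-3}<\infty$. Hence Proposition~\ref{prop:smooth} holds, and $\rho$ and $\Phi$, defined as before, are smooth.

\medskip\noindent\textbf{Averaging.}
Formula~\eqref{eq:mean} holds with the sum taken over $G'\in J\LL^*$ such that $tG'=0$. Thus $\Trb[f(H^{\rm eff}_{d,K,\theta})]=\Phi(\epsilon)$ for $\epsilon\ne0$.

\medskip\noindent\textbf{Coefficients.}
Take $W:=\cV_{d,K}(X)$ and $\sD:=t\nabla_X$, and allow constant matrices as factors in the letters. The proof of Lemma~\ref{lem:formal} applies unchanged to
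\[
\cL b:=T_t\Big(P-\frac i2\sD\Big)b+\sum_\alpha\frac{\sD^\alpha W}{\alpha!}\Big(\frac i2\partial_k\Big)^\alpha b .
\]
The $r_j$ are now Fourier multipliers $r_j(P,X)$. The matrix $r_j(\kappa,X)$ is a polynomial in $(\zeta-\fh)^{-1}$, $\kappa$, constant matrices and derivatives of $W$. So it is holomorphic in $\zeta$ off the spectrum of $\fh(\kappa,X)$. For large $|\kappa|$ this spectrum misses $\Supp f$, uniformly in $X$.

It follows that $f_{d,K,j}:=\cI_f[r_j(\kappa,X)]$ is smooth, periodic in $X$, and compactly supported in $\kappa$. For any such function $a$,
\[
\frac1{|\Omega|}\Tr\big(\chi\,a(P,X)\chi\big)=\frac1{(2\pi)^2}\int_{\R^2}\Tr_{\C^4}\,a(\kappa,X)\,d\kappa .
\]
Using this identity in place of~\eqref{eq:bloch}, we obtain the expansion as in Section~\ref{sec:proofTBG}.

To compute $r_1$ and $r_2$, replace $T_t$ by $T_s$ in $\cL$, where $s$ is a second formal variable, and put $\fh_s:=T_s+\cV_{d,K}$. Then \eqref{eq:L12} holds with $h=\fh_s$ and $\mathcal N=0$. By~\eqref{eq:r12},
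\[
r=(\zeta-\fh_s)^{-1}+t\,b_1[\fh_s]+t^2\,b_2[\fh_s]+O(t^3).
\]
Since $\fh_s=\fh+sT_{0,1}-\frac{s^2}2T_0+O(s^4)$, we have, with $A=\zeta-\fh$ and $R=A^{-1}$,
\begin{align*}
(\zeta-\fh_s)^{-1}&=R+s\,RT_{0,1}R+s^2\Big(R(T_{0,1}R)^2-\frac12RT_0R\Big)+O(s^3),\\
b_1[\fh_s]&=b_1[\fh]+\frac{is}2\Big(\{R,T_{0,1}\}R-\{RT_{0,1}R,A\}R-\{R,A\}RT_{0,1}R\Big)+O(s^2).
\end{align*}
Setting $s=t$ and collecting powers gives the stated formulas for $f_{d,K,0}$, $f_{d,K,1}$ and $f_{d,K,2}$. \qed

\end{document}
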